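\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\begin{document}

\title[Excited states of attractive condensates]{Excited states of attractive Bose--Einstein condensates: a short proof of existence and local uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the attractive Gross--Pitaevskii equation with unit mass in dimension two or three, for a potential $V$ whose critical points fill a hypersurface $\Gamma$. Luo, Peng and Yan proved the existence and local uniqueness of $k$-peak excited states concentrating on $\Gamma$. We obtain both results from one finite-dimensional reduction in which the chemical potential is a variable. After rescaling, the reduced equations converge in $C^1$ to an explicit system with a non-degenerate zero. No Pohozaev identity is used, and no growth condition on $V$ is needed.
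\end{abstract}

\maketitle

\section{Introduction}

At very low temperature a dilute Bose gas forms a Bose--Einstein condensate, which is described by the Gross--Pitaevskii equation; see the survey \cite{BC}. Its standing waves $e^{-i\mu t}u(x)$ satisfy
\begin{equation}\label{GP}
-\Delta u+V(x)u=au^3+\mu u\quad\text{in }\R^N,\qquad \int_{\R^N}u^2=1 .
\end{equation}
Here $N=2,3$, the potential $V\ge0$ is locally bounded, and $a>0$ is the strength of the attraction. The unknowns are the chemical potential $\mu$ and a real function $u\in H^1(\R^N)$.

Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$. It is the only positive $H^1$ solution up to translation, it decays exponentially with all its derivatives, and
\begin{equation}\label{ker}
\ker(-\Delta+1-3Q^2)=\operatorname{span}\{\partial_1Q,\dots,\partial_NQ\}\quad\text{in }H^1(\R^N);
\end{equation}
see \cite{K,W}. Put
\[
a_*=\int_{\R^N}Q^2,\qquad c_*=\frac1{2N}\int_{\R^N}|y|^2Q^2 .
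\]
For a trapping potential in the plane, ground states exist when $a<a_*$ and concentrate as $a\nearrow a_*$ \cite{GS}; their local uniqueness is studied in \cite{GLW}. Excited states with several peaks were investigated by Luo, Peng and Yan \cite{LPY}; see also the later version with Wei \cite{LPWY}. The aim of this paper is to prove their existence and uniqueness theorems in a simpler way.

Fix $k\geq1$, and let $a_0=ka_*$ if $N=2$ and $a_0=0$ if $N=3$. A family (or sequence) of solutions $(\mu_a,u_a)$ of \eqref{GP}, with $a\to a_0$, is a \emph{$k$-peak solution concentrating at} the distinct points $b_1,\dots,b_k$ if $\mu_a\to-\infty$ and, for some $x_{a,i}\to b_i$,
\begin{equation}\label{peak}
\begin{gathered}
u_a(x)=\sqrt{\frac{-\mu_a}{a}}\Big(\sum_{i=1}^kQ\big(\sqrt{-\mu_a}\,(x-x_{a,i})\big)+\omega_a(x)\Big),\\
\int_{\R^N}\big(|\mu_a|^{-1}|\nabla\omega_a|^2+\omega_a^2\big)=o\big(|\mu_a|^{-N/2}\big).
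\end{gathered}
\end{equation}
Appendix~\ref{A} relates this to pointwise concentration. Our hypothesis on the potential is the following.

\medskip
\noindent\textbf{($V$).} \emph{$\Gamma$ is a $C^2$ hypersurface with unit normal $\nu$, and $V$ is of class $C^4$ near $\Gamma$. On each component of $\Gamma$, $V$ is constant, $\partial_\nu V=0$ and $\partial_\nu^2V\neq0$.}
\medskip

This is condition ($V$) of \cite{LPY} without the compactness of $\Gamma$ and the growth bound on $V$. Let $b_1,\dots,b_k\in\Gamma$ be distinct. Near $b_i$ we use Cartesian coordinates centred at $b_i$, whose axes are the principal directions $\tau_{i,1},\dots,\tau_{i,N-1}$ and the normal. Then $\Gamma$ is a graph $x_N=\varphi_i(x')$ with $\varphi_i(0)=0$, $\nabla\varphi_i(0)=0$ and $D^2\varphi_i(0)=\operatorname{diag}(\kappa_{i,1},\dots,\kappa_{i,N-1})$, the $\kappa_{i,j}$ being the principal curvatures. Set
\[
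f_i(t)=(\Delta V)(t,\varphi_i(t)),\qquad \beta=\sum_{i=1}^k\Delta V(b_i).
\]
By the chain rule, $\partial_jf_i(0)=(D_{\tau_{i,j}}\Delta V)(b_i)$, and the Hessian of $\Delta V|_\Gamma$ at $b_i$ is
\begin{equation}\label{M}
M_i:=D^2f_i(0)=\Big(\frac{\partial^2\Delta V(b_i)}{\partial\tau_{i,l}\partial\tau_{i,j}}\Big)_{l,j}+\frac{\partial\Delta V(b_i)}{\partial\nu}\operatorname{diag}(\kappa_{i,1},\dots,\kappa_{i,N-1}).
\end{equation}

The first result locates the peaks and the chemical potential.

\begin{Thm}\label{T1}
Assume \textup{($V$)}. If a $k$-peak solution concentrates at $b_1,\dots,b_k\in\Gamma$, then
\begin{equation}\label{crit}
(D_{\tau_{i,j}}\Delta V)(b_i)=0,\qquad i=1,\dots,k,\quad j=1,\dots,N-1.
\end{equation}
Moreover, $(ka_*-a)\mu_a^2\to c_*\beta$ if $N=2$, and $a\sqrt{-\mu_a}\to ka_*$ if $N=3$.
\end{Thm}

The main results hold under the non-degeneracy condition
\begin{equation}\label{ND}
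\det M_i\ne0\quad(i=1,\dots,k),\qquad\text{and}\qquad \beta\neq0\ \text{ if }N=2 .
\end{equation}

\begin{Thm}\label{T2}
Assume \textup{($V$)}, \eqref{crit} and \eqref{ND}. There are $\theta>0$ and a positive $k$-peak solution concentrating at $b_1,\dots,b_k$, defined for all $a$ in
\begin{itemize}
\item[(i)] $[ka_*-\theta,ka_*)$, if $N=2$ and $\beta>0$;
\item[(ii)] $(ka_*,ka_*+\theta]$, if $N=2$ and $\beta<0$;
\item[(iii)] $(0,\theta]$, if $N=3$.
\end{itemize}
\end{Thm}

\begin{Thm}\label{T3}
Assume \textup{($V$)} and \eqref{ND}. If $(\mu_a^{(1)},u_a^{(1)})$ and $(\mu_a^{(2)},u_a^{(2)})$ are $k$-peak solutions concentrating at $b_1,\dots,b_k$, then $\mu_a^{(1)}=\mu_a^{(2)}$ and $u_a^{(1)}\equiv u_a^{(2)}$ for all $a$ sufficiently close to $a_0$.
\end{Thm}

These statements contain Theorems 1.2, 1.3 and 1.4 of \cite{LPY}, respectively. The uniqueness theorem there assumes that both $M_i$ and the first matrix on the right of \eqref{M} are invertible; we need only $M_i$. In the existence theorem of \cite{LPY}, the second tangential derivatives of $\Delta V$ are to be taken along $\Gamma$, as they are in its proof and in Appendix~C of that paper. Their matrix is then $M_i$. Appendix~\ref{B} shows that existence can fail if they are read as ambient derivatives. For $N=2$, our $c_*$ is half the constant printed in \cite[Proposition 3.5]{LPY}; only its sign matters for the theorems.

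In \cite{LPY}, existence is proved at fixed $\mu$, and the mass is adjusted afterwards. Uniqueness has a separate and much longer proof. It begins with pointwise decay estimates and second-order expansions of $\mu_a$ and $x_{a,i}$. The normalized difference of two solutions is then shown to converge to a solution of a nonlocal linear system, whose dilation, normal and tangential components are removed in turn by local Pohozaev identities. Such identities are also the tool in \cite{CLL,GLW} and in the later works \cite{GLWY,HLLW} on normalized solutions. For unconstrained problems, another route is degree counting \cite{Gl,CH,DFGX}.

Our proof rests on two observations. First, if $\mu$ is a variable of the reduction, an exact identity shows that the reduced equations, including the mass constraint, differ from the gradient of an explicit function by a term quadratic in the error. This term is small enough to be differentiated and still neglected. Second, if the distance of the peaks from $\Gamma$ is measured in units of the peak width, the normal and tangential variables enter this function at the same order. One contraction in $\R^{kN+1}$ then gives existence and uniqueness together.

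The other ingredients are known. The reduction goes back to Floer and Weinstein \cite{FW} and Oh \cite{Oh}. Its variational form, with the convolution of $V$ and $Q^2$ as leading term, is that of Ambrosetti, Badiale and Cingolani \cite{ABC}; manifolds of critical points are treated in \cite{AMS}. Making the linearization invertible by adding an operator of finite rank is Schmidt's device \cite{VT}. Pellacci, Pistoia, Vaira and Verzini \cite{PPVV} use a rescaled frequency as a free parameter to prescribe the mass. Reading uniqueness off a reduced problem is also an old idea; see \cite{Gl,CH,KN}.

Section~\ref{S2} carries out the reduction, Section~\ref{S3} proves Theorem~\ref{T1}, and Section~\ref{S4} proves Theorems~\ref{T2} and \ref{T3}. The appendices are not used in these proofs.

\section{Some estimates for the reduced problem}\label{S2}

Let $V_i=V(b_i)$, and write a point near $b_i$ as $\xi=(t,\varphi_i(t)+\sigma)$. Since $V-V_i$ and $\nabla V$ vanish on $\Gamma$ near $b_i$, Taylor's formula gives
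\begin{equation}\label{g}
V(\xi)-V_i=\sigma^2g_i(t,\sigma),\qquad g_i(t,\sigma)=\int_0^1(1-\lambda)\,\partial_N^2V(t,\varphi_i(t)+\lambda\sigma)\,d\lambda .
\end{equation}
Thus $g_i\in C^2$ and $2g_i(0,0)=\partial_\nu^2V(b_i)\ne0$. Fix $d>0$ so small that the balls $B_{4d}(b_i)$ are disjoint, and that $V\in C^4$ and \eqref{g} holds in them. Take $\chi_i\in C_c^\infty(B_{3d}(b_i))$ with $0\le\chi_i\le1$ and $\chi_i=1$ on $B_{2d}(b_i)$.

For any $\eps>0$, the substitution
\begin{equation}\label{scale}
w(y)=\eps\sqrt a\,u(\eps y),\qquad \rho=-\eps^2\mu,\qquad m=\eps^{2-N}a,\qquad V_\eps(y)=\eps^2V(\eps y)
\end{equation}
turns \eqref{GP} into
\begin{equation}\label{P}
S(\rho,w):=-\Delta w+(\rho+V_\eps)w-w^3=0,\qquad\int w^2=m .
\end{equation}
These are the equations for a critical point, in both variables, of
\[
J(\rho,w)=\int\Big(|\nabla w|^2+(\rho+V_\eps)w^2-\frac12w^4\Big)-m\rho .
\]
We work in the Hilbert space $H$ of $v\in H^1(\R^N)$ with $\|v\|^2:=\int\big(|\nabla v|^2+(1+V_\eps)v^2\big)<\infty$. It embeds in $L^2\cap L^4$ uniformly in $\eps$, and $C_c^\infty(\R^N)$ is dense in it.

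The parameters of the reduction are $p=(\rho,z_1,\dots,z_k)$, with $\frac12<\rho<2$ and $\xi_i:=\eps z_i\in B_d(b_i)$. Let $(t_i,\sigma_i)$ be the coordinates of $\xi_i$, and let $\sigma=(\sigma_1,\dots,\sigma_k)$. With $Q_\rho(y)=\sqrt\rho\,Q(\sqrt\rho\,y)$ and $\rho_i=\rho+\eps^2V_i$, define
\[
U=\sum_{i=1}^kU_i,\qquad U_i(y)=\chi_i(\eps y)Q_{\rho_i}(y-z_i),\qquad R=S(\rho,U),\qquad \eta=\eps^2(\eps^2+|\sigma|^2).
\]
In this section $\eps$ is small, constants do not depend on $\eps$, $p$ or $m$, and $\partial$ is a derivative with respect to any one coordinate of $p$. The functions $U$, $\partial U$, $\partial^2U$ are bounded in $L^2\cap L^\infty$.

The $U_i$ have disjoint supports, so
\[
R=\sum_i\eps^2\big(V(\eps y)-V_i\big)U_i+E .
\]
The cut-off error $E$ is supported where $|y-z_i|\ge d/\eps$ for all $i$. Hence it is $O(e^{-c/\eps})$ in $L^2$, with its $p$-derivatives. By \eqref{g}, $|V(\eps y)-V_i|\le C(\sigma_i^2+\eps^2|y-z_i|^2)$ on the support of $U_i$. Since $\partial$ does not act on $V(\eps y)$, we obtain
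\begin{equation}\label{R}
\|R\|_{L^2}+\|\partial R\|_{L^2}+\|\partial^2R\|_{L^2}\le C\eta .
\end{equation}

Put $Z_{ij}=\partial U/\partial z_{ij}$ for $1\le i\le k$, $1\le j\le N$, and
\[
Kv=\sum_{i,j}\Big(\int Z_{ij}v\Big)Z_{ij},\qquad L=-\Delta+\rho+V_\eps-3U^2+K .
\]

\begin{Lem}\label{L1}
The operator $L:H\to H^*$ is invertible, and $\|L^{-1}\|\le C$.
\end{Lem}

\begin{proof}
As $L$ is symmetric, it suffices to prove $\|Lv\|_{H^*}\ge c\|v\|$. Suppose that $\|v\|=1$ and $\|Lv\|_{H^*}\to0$ along a sequence with $\eps\to0$. We may assume that $\rho\to\bar\rho$ and $v(\cdot+z_i)\rightharpoonup\phi_i$ in $H^1$. Testing with $\psi(\cdot-z_i)$, $\psi\in C_c^\infty$, we find
\[
(-\Delta+\bar\rho-3Q_{\bar\rho}^2)\phi_i+\sum_j\Big(\int\phi_i\,\partial_jQ_{\bar\rho}\Big)\partial_jQ_{\bar\rho}=0 .
\]
Testing this equation with $\partial_jQ_{\bar\rho}$ shows that $\int\phi_i\,\partial_jQ_{\bar\rho}=0$ for each $j$. So $\phi_i=0$ by \eqref{ker}. Rellich's theorem and the decay of $Q$ now give $\int U^2v^2\to0$. Since $K\ge0$, we reach the contradiction
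$\frac12\le\langle Lv,v\rangle+3\int U^2v^2\to0$.
\end{proof}

\begin{Lem}\label{L2}
There is $r_0>0$, independent of $\eps$ and $p$, such that
\begin{equation}\label{aux}
S(\rho,U+v)+Kv=0
\end{equation}
has exactly one solution $v=v_p$ with $\|v\|\le r_0$. It is of class $C^1$ in $p$, and $\|v_p\|+\|\partial v_p\|\le C\eta$.
\end{Lem}

\begin{proof}
Equation \eqref{aux} reads $v=L^{-1}(3Uv^2+v^3-R)$. The right side has Lipschitz constant at most $\frac12$ on a ball of fixed radius $r_0$, and at $v=0$ its norm is at most $C\eta\le C\eps^2$. Hence there is a unique fixed point, and $\|v_p\|\le C\eta$. The operator $L-6Uv_p-3v_p^2$ has a uniformly bounded inverse, so $v_p$ is $C^1$ by the implicit function theorem. Finally,
\[
(L-6Uv_p-3v_p^2)\,\partial v_p=-\partial R-(\partial L)v_p+3v_p^2\,\partial U ,
\]
and the right side is $O(\eta)$ in $H^*$, by \eqref{R} and $\|\partial L\|\le C$.
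\end{proof}

Let $w=U+v_p$. Define $G(p)\in\R^{kN+1}$, with one component for each coordinate of $p$, by
\[
G_\partial(p)=2\langle S(\rho,w),\partial U\rangle+(\partial\rho)\Big(\int w^2-m\Big).
\]
Here $\partial\rho$ is $1$ for the first coordinate and $0$ for the others. We compare $G$ with the gradient of
\begin{equation}\label{Psi}
\Psi(p)=\sum_{i=1}^k\Big(e(\rho_i)+\eps^2\int W_i(\xi_i+\eps y)Q_{\rho_i}^2(y)\,dy\Big)-m\rho,
\end{equation}
where $W_i=\chi_i^2(V-V_i)\in C_c^4(\R^N)$ and $e(\rho)=\int\big(|\nabla Q_\rho|^2+\rho Q_\rho^2-\frac12Q_\rho^4\big)$. The equation for $Q_\rho$ gives
\begin{equation}\label{e}
e'(\rho)=\int Q_\rho^2=a_*\rho^{1-N/2}.
\end{equation}

\begin{Prop}\label{key}
The pair $(\rho,U+v_p)$ solves \eqref{P} if and only if $G(p)=0$. Moreover,
\begin{equation}\label{quad}
|G-\nabla\Psi|+|D(G-\nabla\Psi)|\le C\eta^2 .
\end{equation}
\end{Prop}

\begin{proof}
Clearly \eqref{P} implies $G=0$. Conversely, $S(\rho,w)=-Kv_p$ lies in the span of the $Z_{ij}$. If $G=0$, it is also $L^2$-orthogonal to them, so it vanishes. The first component of $G=0$ then says that $\int w^2=m$.

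Write $v=v_p$ and $L_0=L-K$. We have
\[
S(\rho,w)=R+L_0v-3Uv^2-v^3,\qquad \partial R=L_0\partial U+(\partial\rho)U,
\]
and $\partial[J(\rho,U)]=2\langle R,\partial U\rangle+(\partial\rho)(\int U^2-m)$. Since $L_0$ is symmetric, these formulas give the identity
\begin{equation}\label{id}
G_\partial-\partial[J(\rho,U)]=\int\Big(2v\,\partial R+(\partial\rho)v^2-(6Uv^2+2v^3)\,\partial U\Big).
\end{equation}
Each term on the right has at least two factors taken from $v$ and $\partial R$. By \eqref{R} and Lemma~\ref{L2}, the right side and its first derivatives are $O(\eta^2)$. Finally, $J(\rho,U)-\Psi$ comes only from the cut-offs, so it is $O(e^{-c/\eps})$ with all its $p$-derivatives. As $\eta\ge\eps^4$, \eqref{quad} follows.
\end{proof}

\section{Location of the peaks}\label{S3}

Since $Q$ is radial, Taylor's formula gives
\[
\int W_i(\xi+\eps y)Q_\rho^2(y)\,dy=a_*\rho^{1-N/2}W_i(\xi)+\eps^2T_i(\eps,\rho,\xi),
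\]
where
\[
T_i(\eps,\rho,\xi)=\int_{\R^N}\int_0^1(1-\lambda)\,D^2W_i(\xi+\lambda\eps y)[y,y]\,Q_\rho^2(y)\,d\lambda\,dy .
\]
The function $T_i$ is of class $C^2$ on $\R\times(0,\infty)\times\R^N$, and $T_i(0,\rho,\xi)=c_*\rho^{-N/2}\Delta W_i(\xi)$. By \eqref{g},
\begin{equation}\label{exp}
\Psi=\sum_ie(\rho_i)-m\rho+\eps^2\sum_i\Big(a_*\rho_i^{1-N/2}\sigma_i^2g_i(t_i,\sigma_i)+\eps^2T_i(\eps,\rho_i,\xi_i)\Big).
\end{equation}

We now set $\sigma_i=\eps s_i$ and use $q=(\rho,t,s)$ as variables, where $t=(t_1,\dots,t_k)$ and $s=(s_1,\dots,s_k)$. Let $q$ range over a small fixed closed ball $\mathcal B$ centred at $q_0=(1,0,0)$. Write $p=p(q)$, and define
\[
F(q)=\eps^{-4}\,Dp(q)^{T}G(p(q)).
\]
Since $Dp$ is invertible, $F(q)=0$ if and only if $G(p(q))=0$.

\begin{Lem}\label{L3}
As $\eps\to0$, we have in $C^1(\mathcal B)$, uniformly in $m$,
\begin{equation}\label{F}
F=\nabla\Theta+\Big(\eps^{-4}\Big(a_*\sum_i\rho_i^{1-N/2}-m\Big),0,0\Big)+o(1),
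\end{equation}
where
\[
\Theta(q)=\sum_{i=1}^k\Big(a_*\rho^{1-N/2}g_i(t_i,0)s_i^2+c_*\rho^{-N/2}f_i(t_i)\Big).
\]
\end{Lem}

\begin{proof}
On $\mathcal B$ we have $\eta\le C\eps^4$ and $|Dp|+|D^2p|\le C\eps^{-1}$. By \eqref{quad}, the $C^1$ norm of $F-\eps^{-4}\nabla_q\Psi$ is at most $C\eps^{-4}\eps^{-2}\eps^8=C\eps^2$. The last term of \eqref{exp} is $\eps^4$ times a $C^2$ function of $(\eps,q)$ which equals $\Theta$ at $\eps=0$. The other two terms are differentiated by \eqref{e}.
\end{proof}

Next we show that the reduction captures every $k$-peak solution.

\begin{Lem}\label{L4}
Let $(\mu_a,u_a)$ be a $k$-peak solution concentrating at $b_1,\dots,b_k$. Choose any $\eps=\eps(a)$ with $\rho=-\eps^2\mu_a\to1$, and define $w$ and $m$ by \eqref{scale}. Then, for $a$ close to $a_0$, we have $w=U+v_p$ with $p=p(q)$, where $F(q)=0$ and $q=(\rho,t,s)\to q_0$.
\end{Lem}

\begin{proof}
\textbf{Step 1: Choice of the centres.} Let $y_i=x_{a,i}/\eps$. By \eqref{peak}, uniformly for $|z_i-y_i|\le1$,
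\[
w-U=\sum_i\big(Q(\cdot-y_i)-Q(\cdot-z_i)\big)+o(1)\quad\text{in }H^1 .
\]
Choose $z$ in this set to minimize $\|w-U\|_{L^2}$. The minimum is $o(1)$ and the summands are asymptotically orthogonal, so $z_i-y_i\to0$. Hence $v=w-U\to0$ in $H^1$ and $\xi_i\to b_i$. The minimizer is interior, so $\int Z_{ij}v=0$ for all $i,j$; that is, $Kv=0$.

\textbf{Step 2: $v=v_p$.} Testing \eqref{P} with $\zeta(y/n)^2w$, for a standard cut-off $\zeta$, and letting $n\to\infty$ gives $\int V_\eps w^2<\infty$. So $v\in H$, and $S(\rho,w)=0$ in $H^*$. Testing $(-\Delta+\rho+V_\eps)v=w^3-U^3-R$ with $v$, we get
\[
\tfrac12\|v\|^2\le\int(w^3-U^3-R)v\to0 .
\]
Thus $v$ is a small solution of \eqref{aux}. By Lemma~\ref{L2} and Proposition~\ref{key}, $v=v_p$ and $G(p)=0$.

\textbf{Step 3: $s\to0$.} By \eqref{quad}, $|\partial\Psi/\partial\sigma_i|\le C\eps^{-1}\eta^2$. On the other hand, since $t,\sigma\to0$, \eqref{exp} gives
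\[
\eps^{-2}\frac{\partial\Psi}{\partial\sigma_i}=\big(a_*\partial_\nu^2V(b_i)+o(1)\big)\sigma_i+O(\eps^2).
\]
Therefore $|\sigma|\le C\eps^2+C\eps(\eps^2+|\sigma|^2)^2$. As $\sigma\to0$, this yields $\sigma=O(\eps^2)$, so $s\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T1}}]
Apply Lemma~\ref{L4} with $\eps=(-\mu_a)^{-1/2}$, so that $\rho=1$, and insert $F(q)=0$ in \eqref{F}. The $t_i$-components give $\nabla f_i(0)=0$, which is \eqref{crit}. The first component gives
\[
\eps^{-4}\Big(a_*\sum_i(1+\eps^2V_i)^{1-N/2}-\eps^{2-N}a\Big)\to\frac N2c_*\beta .
\]
For $N=2$ this says that $(ka_*-a)\mu_a^2\to c_*\beta$. For $N=3$ it implies $a\sqrt{-\mu_a}\to ka_*$.
\end{proof}

\section{Existence and local uniqueness}\label{S4}

Assume \eqref{crit} and \eqref{ND}, and let $a$ lie in the interval given in Theorem~\ref{T2}. We take $\eps=\eps_a$, where
\[
\eps_a=\Big(\frac{ka_*-a}{c_*\beta}\Big)^{1/4}\quad(N=2),\qquad \eps_a=\frac a{ka_*}\quad(N=3).
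\]

\begin{Prop}\label{zero}
If $\mathcal B$ is small enough, then for $a$ close to $a_0$ the map $F$ has exactly one zero $q_a$ in $\mathcal B$, and $q_a\to q_0$.
\end{Prop}

\begin{proof}
Let $F_a=F$ if $N=2$. If $N=3$, let $F_a$ be $F$ with its first component multiplied by $\eps^4$. By Lemma~\ref{L3}, $F_a\to F_*=(\Phi,\nabla_t\Theta,\nabla_s\Theta)$ in $C^1(\mathcal B)$, where
\[
\Phi=c_*\Big(\beta-\rho^{-2}\sum_if_i(t_i)\Big)\quad(N=2),\qquad \Phi=ka_*(\rho^{-1/2}-1)\quad(N=3).
\]
Since $\nabla f_i(0)=0$, we have $F_*(q_0)=0$, and $A=DF_*(q_0)$ is block diagonal:
\[
A=\operatorname{diag}\big(\gamma,\ c_*M_1,\dots,c_*M_k,\ a_*\partial_\nu^2V(b_1),\dots,a_*\partial_\nu^2V(b_k)\big).
\]
Here $\gamma=2c_*\beta$ if $N=2$, and $\gamma=-ka_*/2$ if $N=3$. So $A$ is invertible by ($V$) and \eqref{ND}.

Shrink $\mathcal B$ so that $\|I-A^{-1}DF_*\|\le\frac14$ on it. For $a$ close to $a_0$, the map $q\mapsto q-A^{-1}F_a(q)$ has Lipschitz constant at most $\frac12$ on $\mathcal B$, and it moves $q_0$ by $o(1)$. It is therefore a contraction of $\mathcal B$, and its fixed point tends to $q_0$.
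\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T2}}]
Let $p=p(q_a)$. By Proposition~\ref{key}, $w=U+v_p$ solves \eqref{P}, so \eqref{scale} defines a solution $(\mu_a,u_a)$ of \eqref{GP}. Since $q_a\to q_0$ and $\|v_p\|=O(\eps^4)$, we have $\mu_a\to-\infty$, and \eqref{peak} holds with $x_{a,i}=\xi_i\to b_i$.

The negative part of $w$ satisfies $0\le w_-\le|v_p|$. Testing \eqref{P} with it gives
\[
\tfrac12\|w_-\|^2\le\int w_-^4\le C\|v_p\|^2\|w_-\|^2 .
\]
Hence $w_-=0$, and $w>0$ by the strong maximum principle.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T3}}]
By Theorem~\ref{T1}, \eqref{crit} holds, $a$ eventually lies in the interval of Theorem~\ref{T2}, and $-\eps_a^2\mu_a^{(l)}\to1$ for $l=1,2$. So Lemma~\ref{L4} applies to both solutions with the same $\eps=\eps_a$. It represents them by zeros $q^{(1)},q^{(2)}\to q_0$ of the same map $F$. By Proposition~\ref{zero}, $q^{(1)}=q^{(2)}=q_a$ for $a$ close to $a_0$. Since $q$ determines both $\rho$ and $U+v_p$, the two solutions coincide.
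\end{proof}

\appendix

\section{Pointwise concentration}\label{A}

In \cite{LPY}, concentration at $b_1,\dots,b_k$ is first introduced by the condition
\begin{equation}\label{pt}
\max_{B_\delta(b_i)}u_a\to+\infty,\qquad u_a\to0\ \text{uniformly outside }\bigcup_iB_\delta(b_i),\qquad\text{for every }\delta>0 .
\end{equation}
To compare it with our definition we use the local boundedness theorem \cite[Theorem 4.1]{HL}: if $0\le\phi\in H^1$ and $-\Delta\phi\le b\phi$ with $\|b\|_{L^3(B_2(y))}\le C_0$, then
\begin{equation}\label{loc}
\sup_{B_1(y)}\phi\le C(C_0)\|\phi\|_{L^2(B_2(y))}.
\end{equation}
By Kato's inequality, this applies to $\phi=|w|$ and $b=w^2$ for solutions of \eqref{P} with $\rho>0$ that are bounded in $H^1$.

\begin{Prop}
The solutions of Theorem~\ref{T2} satisfy \eqref{pt}. Conversely, if solutions of \eqref{GP} satisfy \eqref{pt} and have the form \eqref{peak} with arbitrary centres, then $\mu_a\to-\infty$ and, after relabelling, $x_{a,i}\to b_i$.
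\end{Prop}

\begin{proof}
Note that $u_a(x)=m^{-1/2}\eps^{-N/2}w(x/\eps)$. For the solutions of Theorem~\ref{T2}, $m\to ka_*$ and $\|v_p\|=O(\eps^4)$. So \eqref{loc} gives $u_a=O(\eps^{4-N/2})$ outside the balls $B_\delta(b_i)$. Also $\int_{B_\delta(b_i)}u_a^2\to1/k$ for every small $\delta$, so the maxima diverge.

For the converse, take $\eps=(-\mu_a)^{-1/2}$. Then $m\ge a_*/2$, and \eqref{loc} gives $|u_a|\le C\eps^{-N/2}$. Hence $\eps\to0$. Suppose that, for some small $\delta$ and along a sequence, $B_{2\delta}(b_j)$ contains no centre. By \eqref{loc}, $|w(x/\eps)|\le1$ on $B_\delta(b_j)$, so $|u_a|$ is subharmonic there. Its boundary values tend to $0$, which contradicts \eqref{pt}. Thus each of the $k$ points $b_j$ is approached by one of the $k$ centres.
\end{proof}

For completeness we add the standard blow-up proof of \cite[Theorem 1.1]{LPY}. As in the proof given there, the solutions are positive.

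\begin{Prop}
Let positive solutions of \eqref{GP}, with $a\in\R$, satisfy \eqref{pt} as $a\to\bar a\in\R$. Then $a>0$ eventually, and $\mu_a\to-\infty$. If $N=2$, then $\bar a=la_*$ for an integer $l\ge1$, and \eqref{peak} holds with $l$ centres satisfying $\sqrt{-\mu_a}\,|x_{a,i}-x_{a,j}|\to\infty$ for $i\ne j$.
\end{Prop}

\begin{proof}
Testing \eqref{GP} with the first Dirichlet eigenfunction of a ball away from the $b_i$ gives $\mu_a\le C$. Let $h=\max u_a=u_a(x_a)$ and $\Lambda=ah^2$. If $\Lambda\le C$ along a sequence, then $-\Delta u_a\le Cu_a$, and \eqref{loc} bounds $u_a$. So $\Lambda\to+\infty$ and $a>0$. Testing with $u_a$ gives $-\mu_a\le\Lambda$. If $\mu_a/\Lambda\to0$ along a sequence, then $h^{-1}u_a(x_a+y/\sqrt\Lambda)$ subconverges to a positive solution of $-\Delta\phi=\phi^3$ in $\R^N$. There is no such solution, by \cite{GSp} for $N=3$ and by Liouville's theorem for $N=2$. Hence $-\mu_a\ge c\Lambda\to\infty$.

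Let $N=2$ and $\eps=(-\mu_a)^{-1/2}$. Then $1\le\max w\le C$, $\int w^2=a$ and $\|w\|_{H^1}^2\le\int w^4\le C$. If $w(y_a)\ge c>0$, then $\eps y_a$ is bounded by \eqref{pt}, and $w(\cdot+y_a)$ subconverges to a translate of $Q$, locally uniformly and weakly in $H^1$. Each such limit carries mass $a_*$. So, along a subsequence, there is a maximal finite set of mutually diverging centres $z_1,\dots,z_l$ with $w(\cdot+z_i)\to Q$. By maximality, $w-\sum_iQ(\cdot-z_i)\to0$ uniformly, hence in $L^4$. Thus $\limsup\|w\|_{H^1}^2\le l\int Q^4=l\|Q\|_{H^1}^2$, and weak convergence shows that the difference tends to $0$ in $H^1$. In particular $\bar a=la_*$, so $l$ does not depend on the subsequence.
\end{proof}

\section{An example}\label{B}

We show that the curvature term in \eqref{M} cannot be dropped in Theorem~\ref{T2}. Let $N=2$, $k=1$ and, in polar coordinates,
\[
V=(r-1)^2(2+\sin^3\vartheta),\qquad\Gamma=\{r=1\},\qquad b_1=(1,0).
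\]
On $\Gamma$ we have $\Delta V=4+2\sin^3\vartheta$. So \eqref{crit} holds, $\beta=4$ and $M_1=0$. The ambient tangential derivative, however, is $\partial_{x_2}^2\Delta V(b_1)=(\partial_\vartheta^2+\partial_r)\Delta V(b_1)=4\ne0$.

Suppose that a $1$-peak solution concentrates at $b_1$, and take $\eps=(-\mu_a)^{-1/2}$. Lemma~\ref{L4} and \eqref{quad} give $\nabla\Psi=O(\eps^8)$. By \eqref{Psi}, the gradient of $\xi\mapsto\int W_1(\xi+\eps y)Q^2\,dy$ at $\xi_1$ is $O(\eps^5)$. Convolution with a radial function commutes with rotations, so
\[
\int(\partial_\vartheta W_1)(\xi_1+\eps y)Q^2(y)\,dy=O(\eps^5).
\]
Near $b_1$ we have $\partial_\vartheta W_1=3(r-1)^2\sin^2\vartheta\cos\vartheta\ge(r-1)^2x_2^2$, and the remaining region contributes $O(e^{-c/\eps})$. On at least half of the disc $B_\eps(\xi_1)$, both $|r-1|$ and $|x_2|$ exceed $c\eps$. The integral is therefore at least $c'\eps^4$, a contradiction.

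\end{document}
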